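# A short proof that product systems over Ore semigroups are concrete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundar proved that every product system of Hilbert spaces comes from an $E_0$-semigroup, for three classes of subsemigroups of locally compact groups. We give one short construction that covers all three: an inductive limit of shifted regular representations. It needs only the Ore condition, so it also removes the assumptions of normality, commutativity and an order unit. A small example shows that the Ore condition cannot be omitted.

## 1. Introduction

A product system is *concrete* if it is isomorphic to the product system of an $E_0$-semigroup. Arveson [3] proved that every product system over $(0,\infty)$ is concrete. Liebscher [8] gave another proof. Short proofs were found by Skeide [12] and Arveson [4], and were combined in [13]. Murugan and Sundar treated closed pointed cones in $\mathbb R^d$ [10] and finitely generated subsemigroups of $\mathbb Z^d$ [11]. The case of discrete Ore semigroups with finite-dimensional fibres follows from [1] or [7].

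Throughout, $G$ is a second countable, locally compact Hausdorff group, and $P\subset G$ is a Borel subsemigroup with non-empty interior. The most general previous result known to us is due to Sundar [14, Theorem 1.5]. It says that every product system over $P$ has a measurable essential representation on a separable Hilbert space, and is therefore concrete, in each of the following cases:

- **(C1)** $G$ is discrete and $gPg^{-1}=P$ for all $g\in G$.
- **(C2)** $G$ is abelian.
- **(C3)** $PP^{-1}$ is a subgroup, and $P$ has an *order unit*, that is, an element $a$ with $PP^{-1}=\bigcup_{n\ge1}Pa^{-n}$.

We prove the following.

> **Theorem.** Suppose that $P$ is right Ore, that is, $PP^{-1}$ is a subgroup of $G$. Then every product system over $P$ has a measurable essential representation on a non-zero separable Hilbert space. Consequently, every product system over $P$ is concrete.

This contains Sundar's theorem. The hypothesis is part of (C3). Under (C1) or (C2) we have $p^{-1}q=(p^{-1}qp)p^{-1}\in PP^{-1}$ for all $p,q\in P$. So $PP^{-1}$ is closed under products, as well as under inverses.

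The Theorem is also strictly more general. For instance, it covers the semigroup $\{0<a\le 1,\ b\ge0\}$ in the $ax+b$ group, which is right Ore but has no order unit [14, Example 4.7].

**What is new in the proof.** The proof in [14] has three parts:

1. An induction theorem for representations. It uses a closed subgroup $K$, a Borel cross section and a quasi-invariant measure for $G/K$, and a coherent identification of the fibres over each coset.
2. An ultraproduct theorem for increasing unions of semigroups, including a reduction to a separable space.
3. A case analysis that finds suitable subsemigroups and closed subgroups under each of (C1)–(C3).

The later Hilbert module version [6, Theorem 1.2] uses the same induction and assumes an order unit.

We need none of these three parts. The one-parameter constructions [4, 12] in effect integrate over $\mathbb R/\mathbb Z$, and the construction in [14] integrates over $G/K$. They therefore need data that are compatible with a subgroup. We integrate over all of $G$. Arbitrary unit vectors chosen along one cofinal sequence then suffice, and there is no compatibility to check.

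**Credit.** The regular representation is Arveson's. Taking a limit under right multiplication by unit vectors goes back to [2, Appendix] and underlies [4, 12]. Products of unit vectors along a cofinal sequence appear in the ultraproduct argument of [14, §3]. Our contribution is to apply such a limit directly to the regular representation. We use no result from these papers, only basic measure theory, Haar measure and Hilbert space theory.

## 2. Definitions and conventions

The definitions are those of [14]. Inner products are linear in the first variable, and $[S]$ denotes the closed linear span of $S$.

A *product system* over $P$ is a measurable field $\{E(x)\}_{x\in P}$ of non-zero separable Hilbert spaces, with an associative product, such that:

- the map $u\otimes v\mapsto uv$ defines a unitary $E(x)\otimes E(y)\to E(xy)$ for all $x,y\in P$;
- the function $(x,y)\mapsto\langle r(x)r'(y),r''(xy)\rangle$ is Borel for all measurable sections $r,r',r''$.

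A *representation* on a Hilbert space $H$ is a map $\phi:\coprod_x E(x)\to B(H)$ such that $\phi(uv)=\phi(u)\phi(v)$ for all $u,v$, and $\phi(v)^*\phi(u)=\langle u,v\rangle 1$ for $u,v$ in the same fibre. It is *measurable* if $x\mapsto\phi(r(x))$ is weakly measurable for every measurable section $r$. It is *essential* if $[\phi(E(x))H]=H$ for every $x\in P$.

An *$E_0$-semigroup* on $B(H)$, with $H$ separable, is a family $(\alpha_x)_{x\in P}$ of unital normal $*$-endomorphisms such that $\alpha_x\alpha_y=\alpha_{xy}$ and each map $x\mapsto\alpha_x(A)$ is weakly measurable. Its product system has fibres
$$E_\alpha(x)=\{T\in B(H):\alpha_x(A)T=TA\text{ for all }A\in B(H)\}.$$
The inner product is given by $\langle S,T\rangle1=T^*S$, the product is composition, and the measurable sections are the weakly measurable ones. An *isomorphism* of product systems is a multiplicative measurable field of unitaries.

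**Extension by zero.** Put $E(g)=\{0\}$ for $g\in G\setminus P$. Let the product $E(g)\times E(h)\to E(gh)$ be zero unless $g,h\in P$. The product on $E=\coprod_{g\in G}E(g)$ is still associative, and for all $g,h\in G$,
$$\langle uv,u'v'\rangle=\langle u,u'\rangle\langle v,v'\rangle\qquad(u,u'\in E(g),\ v,v'\in E(h)).\tag{1}$$

**Measurability.** As in any measurable field, the Gram–Schmidt process gives measurable sections $b_1,b_2,\dots$ whose non-zero values at each $g$ form an orthonormal basis of $E(g)$. A section is measurable exactly when its coordinates in these bases are Borel functions [5, §7.4].

For $u\in E(g)$ write $u_k=\langle u,b_k(g)\rangle$. Call a map into $E$ *measurable* if its base point $g$ and all its coordinates are measurable. For $u,u'\in E(g)$ and $v\in E(h)$ we have
$$\langle u,u'\rangle=\sum_k u_k\overline{u'_k},\qquad (uv)_k=\sum_i\sum_j u_iv_j\,\langle b_i(g)b_j(h),b_k(gh)\rangle .$$
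Hence pointwise inner products and pointwise products of measurable maps are measurable. This covers every $E$-valued map and every integrand below.

## 3. Proof of the Theorem

The subgroup $PP^{-1}$ contains $P$, so it has non-empty interior and is open. Replacing $G$ by this subgroup, we assume $G=PP^{-1}$. Let $dg$ be a left Haar measure on $G$.

### Step 1. A cofinal sequence

*There are $t_1,t_2,\ldots\in P$ such that the elements $s_0=1$ and $s_n=t_1\cdots t_n$ satisfy:*
$$\text{for each } g\in G,\quad gs_n\in P\ \text{ for all large } n.\tag{2}$$

Let $(d_n)_{n\ge1}$ be a dense sequence in $G$. Since $G=PP^{-1}$, we can recursively choose $t_n\in P$ with $d_ns_{n-1}t_n\in P$. Thus $d_ns_n\in P$.

Given $g\in G$, the set $P^{-1}g$ has non-empty interior, so it contains some $d_N$. Then $gs_N\in Pd_Ns_N\subset P$, and hence $gs_n\in P$ for all $n\ge N$.

### Step 2. The representation

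For $n\ge0$, let $H_n$ be the space of measurable maps $f:G\to E$, modulo equality almost everywhere, such that
$$f(g)\in E(gs_n),\qquad \|f\|^2=\int_G\|f(g)\|^2\,dg<\infty .$$
Taking coordinates identifies $H_n$ with $\bigoplus_kL^2(\{g:b_k(gs_n)\ne0\})$, so it is a separable Hilbert space. It is non-zero because $Ps_n^{-1}$ has positive measure.

Choose any unit vectors $e_n\in E(t_n)$. For $x\in P$ and $u\in E(x)$, define $\phi_n(u):H_n\to H_n$ and $J_n:H_n\to H_{n+1}$ by
$$(\phi_n(u)f)(g)=u\,f(x^{-1}g),\qquad (J_nf)(g)=f(g)\,e_{n+1}.$$
By (1), $J_n$ is an isometry. By (1) and left invariance of $dg$,
$$\langle\phi_n(u)f,\phi_n(v)h\rangle=\langle u,v\rangle\langle f,h\rangle\qquad(u,v\in E(x),\ f,h\in H_n).$$
Associativity shows that $\phi_n$ is multiplicative and that $J_n\phi_n(u)=\phi_{n+1}(u)J_n$.

Use the isometries $J_n$ to regard $H_0\subset H_1\subset\cdots$, and let $H$ be the completion of the union. Then $H$ is non-zero and separable, and the $\phi_n$ extend to a single representation $\phi$ on $H$.

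If $r$ is a measurable section and $f,h\in H_n$, then
$$\langle\phi(r(x))f,h\rangle=\int_G\langle r(x)f(x^{-1}g),h(g)\rangle\,dg .$$
The integrand is Borel in $(x,g)$ and integrable in $g$ for each $x$. So the integral is Borel in $x$, by Fubini's theorem. For arbitrary vectors in $H$, the matrix coefficient is a pointwise limit of a sequence of such functions. Thus $\phi$ is measurable.

### Step 3. The representation is essential

Fix $x\in P$ and $f\in H_n$. It suffices to show that $f$ lies in $M=[\phi(E(x))H]$.

For $m>n$, the vector $f$ is represented in $H_m$ by $f_m(g)=f(g)e_{n+1}\cdots e_m$, and $\|f_m(g)\|=\|f(g)\|$. Put
$$X_m=\{g\in G: x^{-1}gs_m\in P\}.$$
By (2), each $g$ lies in $X_m$ for all large $m$. Dominated convergence gives
$$\|f-1_{X_m}f_m\|_H^2=\int_{G\setminus X_m}\|f(g)\|^2\,dg\longrightarrow0 .$$
So it is enough to show that $1_{X_m}f_m\in M$.

For $g\in X_m$, multiplication $E(x)\otimes E(x^{-1}gs_m)\to E(gs_m)$ is unitary. Hence the non-zero vectors among
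$$w_{ij}(g)=b_i(x)\,b_j(x^{-1}gs_m)$$
form an orthonormal basis of $E(gs_m)$. For $g\notin X_m$, all $w_{ij}(g)$ vanish. With $c_{ij}(g)=\langle f_m(g),w_{ij}(g)\rangle$, we therefore have
$$1_{X_m}f_m=\sum_{i,j}c_{ij}w_{ij}.$$
This holds pointwise, and also in $H_m$, because the remainders at $g$ have norm at most $\|f(g)\|$.

The term $c_{ij}w_{ij}$ is the image under $\phi(b_i(x))$ of the vector $g\mapsto c_{ij}(xg)\,b_j(gs_m)$ of $H_m$. So every term lies in $M$, and hence so does the sum. This proves the first assertion of the Theorem.

### Step 4. Concreteness

The passage from an essential representation to an $E_0$-semigroup is standard and due to Arveson [2]. We include it for completeness.

Since $\phi$ is essential, the formula $W_x(u\otimes\xi)=\phi(u)\xi$ defines a unitary $W_x:E(x)\otimes H\to H$. Put
$$\alpha_x(A)=W_x(1\otimes A)W_x^*=\sum_k\phi(b_k(x))\,A\,\phi(b_k(x))^* .$$
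The first expression shows that $\alpha_x$ is a unital normal $*$-endomorphism. The second, a strongly convergent sum, shows that $x\mapsto\alpha_x(A)$ is weakly measurable, since $H$ is separable.

The operator $\alpha_x(A)$ is determined by the relations $\alpha_x(A)\phi(u)=\phi(u)A$ for $u\in E(x)$. For $u\in E(x)$ and $v\in E(y)$, these relations give $\alpha_x(\alpha_y(A))\phi(uv)=\phi(uv)A$. The products $uv$ are total in $E(xy)$, so $\alpha_x\alpha_y=\alpha_{xy}$.

The same relations show that $\phi$ maps $E(x)$ isometrically into $E_\alpha(x)$. If $T\in E_\alpha(x)$ is orthogonal to the image, then $T^*$ vanishes on $[\phi(E(x))H]=H$, so $T=0$. Thus $\phi$ is a multiplicative field of unitaries $E(x)\to E_\alpha(x)$. This field is measurable by Step 2, so $E\cong E_\alpha$. $\qquad\blacksquare$

## 4. The Ore condition cannot be omitted

This section is independent of the proof above. The non-concrete product systems exhibited in [14, §5] are over semigroups that do not embed in any group, and the case of general subsemigroups of groups is left open there. The following example settles that case. It twists the quadrangle condition of Malcev [9] by a sign.

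**Proposition.** *Let $P$ be the semigroup of positive words of length at least two in the discrete free group on two letters $a,z$. There is a product system over $P$, with one-dimensional fibres, that is not concrete.*

*Proof.* For $p,q\in P$, let $\omega(p,q)=-1$ if the last letter of $p$ and the second letter of $q$ are both $a$. Otherwise let $\omega(p,q)=1$. Then $\omega(pq,r)=\omega(q,r)$ and $\omega(p,qr)=\omega(p,q)$. So the rule
$$\delta_p\delta_q=\omega(p,q)\,\delta_{pq}$$
is associative, and it defines a product system with $E(p)=\mathbb C\delta_p$ and $\|\delta_p\|=1$.

Suppose that $E\cong E_\alpha$, and let $U_p$ be the image of $\delta_p$. A unital normal representation of $B(H)$ is a multiple of the identity representation. For $\alpha_p$ the multiplicity is $\dim E_\alpha(p)=1$, so $U_p$ is unitary.

We have $U_{pz}U_q=U_{pzq}$ and $U_pU_{zq}=\omega(p,zq)U_{pzq}$. Hence the unitaries $A_p=U_p^*U_{pz}$ and $B_q=U_{zq}U_q^*$ satisfy
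$$B_q=\omega(p,zq)\,A_p .$$
For $p,q\in\{aa,zz\}$, the sign is $-1$ only when $p=q=aa$. Therefore
$$B_{aa}=A_{zz}=B_{zz}=A_{aa}=-B_{aa},$$
which is impossible. $\qquad\blacksquare$
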